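\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\Kb}{\mathcal K^b}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\tilt}{tilt}
\DeclareMathOperator{\silt}{silt}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\val}{val}

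\begin{document}

\title[Tilting complexes of biserial fractional Brauer graph algebras]{Tilting complexes and derived equivalences of biserial fractional Brauer graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biserial fractional Brauer graph algebras are self-injective analogues of Brauer graph algebras. Xing described their two-term tilting complexes in terms of a Brauer graph algebra, the reduced form, and conjectured that they are closed under derived equivalence. We extend his description to the poset of all tilting complexes, and we prove the conjecture. Both results hold over an algebraically closed field of any characteristic. They also hold for the larger class of all self-injective special biserial algebras, which is therefore closed under derived equivalence. The proofs lift tilting complexes to ribbon graph orders and use trace duality there.
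\end{abstract}

\maketitle

\section{Introduction}

Brauer graph algebras (abbr.\ BGAs) first arose in the study of blocks of finite groups, and they coincide with the symmetric special biserial algebras \cite{Sch}. Their two-term tilting complexes were classified by Adachi, Aihara and Chan \cite{AAC}. Antipov and Zvonareva \cite{AZ} proved that BGAs are closed under derived equivalence, and closure under stable equivalence of Morita type, up to semisimple summands, was obtained recently in \cite{CLLX}.

Li and Liu \cite{LL,LL3} introduced a self-injective generalization in which multiplicities may be fractions. Following \cite{X1}, we call these algebras \emph{biserial fractional BGAs} (abbr.\ biserial FBGAs). Such an algebra $A=A(\Gamma,d)$ is given by a ribbon graph $\Gamma$ and a degree function $d$, which determine an automorphism $\nu$ of $\Gamma$. It is \emph{admissible} if no power of $\nu$ reverses an edge. Its \emph{reduced form} $A_\red$ is the BGA of $\Gamma/\langle\nu\rangle$ in the admissible case. Otherwise it is the BGA of a double cover of $\Gamma/\langle\nu\rangle$, and it carries an involution $\phi$.

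The main theorem of Xing \cite{X1} identifies the two-term tilting complexes of $A$ with those of $A_\red$, or with the $\phi$-stable ones, and decides when $A$ is tilting-discrete. An extension to longer complexes for $\operatorname{char}k\neq2$, based on \cite{KKKMM}, is also indicated there. Xing conjectures that biserial FBGAs are closed under derived equivalence \cite[Conjecture 1.3]{X1} and proves this for the tilting-discrete ones, where mutation reaches every tilting complex. The related papers \cite{X2,X3} treat derived equivalences between two algebras that are both assumed to be admissible FBGAs.

\begin{example}\label{exa}
Let $\Gamma$ have one vertex, of degree $2$, and half-edges $0,1,2,3$ in this cyclic order, with edges $\bar0=\{0,2\}$ and $\bar1=\{1,3\}$. Then $A$ has arrows $\alpha_0,\alpha_2\colon\bar0\to\bar1$ and $\alpha_1,\alpha_3\colon\bar1\to\bar0$, subject to
\[
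\alpha_0\alpha_1=\alpha_2\alpha_3,\qquad \alpha_1\alpha_2=\alpha_3\alpha_0,\qquad \alpha_i\alpha_{i+3}=0\quad(i\in\Z/4).
\]
Here $\nu$ reverses both edges, and the reduced graph is a cycle of length two. So $A$ is neither admissible nor tilting-discrete, and none of the closure results above applies. We will see that $A$ is the only basic algebra in its derived equivalence class.
\end{example}

We work in a larger class. Allowing nonzero coefficients $c$ in the commutativity relations gives algebras $A(\Gamma,d,c)$. These are exactly the connected self-injective special biserial algebras other than $k$ (Propositions \ref{prop:quotient} and \ref{prop:ssb}), and the biserial FBGAs are those with $c=1$. Our first result treats tilting complexes of arbitrary length, for arbitrary coefficients and in every characteristic.

\begin{theorem}[see Theorems \ref{thm:adm} and \ref{thm:nonadm}]\label{thm:A}
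Let $A=A(\Gamma,d,c)$. There is an isomorphism of posets
\[
\tilt A\;\cong\;
\begin{cases}
\tilt A_\red&\text{if $(\Gamma,d)$ is admissible},\\
\tilt^\phi A_\red&\text{if $(\Gamma,d)$ is non-admissible},
\end{cases}
\]
which commutes with the shift and sends $A$ to $A_\red$. In particular, it restricts to $l$-term tilting complexes for every $l$.
\end{theorem}

Our second result settles Xing's conjecture.

\begin{theorem}[see Theorem \ref{thm:closed} and Corollary \ref{cor:closed}]\label{thm:B}
Let $B$ be a basic algebra derived equivalent to $A$.
\begin{enumerate}[(1)]
\item If $A$ is a biserial FBGA, then so is $B$. Its graph can be chosen with the same multiplicities as that of $A$, and it is then admissible if that of $A$ is.
\item If $A$ is self-injective special biserial, then so is $B$.
\end{enumerate}
\end{theorem}

Part (2) would follow from a statement of Pogorza\l y \cite{Pog} on stable equivalences, but counterexamples to some claims of that paper were given in \cite{AIP}. The repaired argument \cite{AZ1} shows only that $B$ is stably biserial, and \cite{AZ} settles the symmetric case. Our proof does not use these results, so it also gives a new proof of the theorem of \cite{AZ}.

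We write $A=\Lambda/z\Lambda$, where $\Lambda$ is the ribbon graph order of $\Gamma$ and $z$ is a normal element, and lift tilting complexes to $\Lambda$. Several ingredients come from earlier work. The orders go back to Kauer and Roggenkamp \cite{KR}. Gnedin \cite{G1,G3} studied their twisted self-duality, their relation to BGAs and their derived invariants. The lifting method is due to Rickard \cite{Ric3}. It was developed for central elements, and applied to BGAs, by Eisele \cite{E} and Gnedin \cite{G2}; a version for normal elements is announced in \cite{G2}. Three further steps are needed here:
\begin{itemize}
\item a grading which shows that all tilting complexes of $A$ satisfy the lifting condition (Lemma \ref{lem:parity});
\item a characterization of ribbon graph orders by their trace duals, which passes to endomorphism rings (Proposition \ref{prop:recognition});
\item the transport of $z$, with its coefficients, along a tilting complex (Theorem \ref{thm:closed}).
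\end{itemize}

\medskip
\textbf{Outline.} Section \ref{sec:2} introduces the algebras and their orders. Section \ref{sec:3} treats gradings and coverings. In Section \ref{sec:4} we lift tilting complexes and compute their endomorphism rings over the order. Section \ref{sec:5} contains the proofs of the main theorems and some applications.

\section*{Notation and Conventions}

The field $k$ is algebraically closed, and all equivalences are $k$-linear. Modules are right modules, paths are read from left to right, and $D=\Hom_k(-,k)$. Unless stated otherwise, a complex over a ring $B$ is an object of $\Kb(\proj B)$, and $\Hom$ is taken in the homotopy category.

We put $R=k[[t]]$, $K=k((t))$ and $KM=K\otimes_RM$. A \emph{lattice} in a finite-dimensional $K$-space is a finitely generated $R$-submodule that spans it. An \emph{order} in a $K$-algebra is a lattice that is a unital subring. Over an order, as over a finite-dimensional algebra, $\Kb(\proj B)$ is Krull--Schmidt. Every complex is isomorphic to a minimal one, and homotopy equivalences between minimal complexes are isomorphisms of complexes.

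An algebra is \emph{special biserial} if it has a presentation $kQ/I$, with $I$ admissible, such that at most two arrows start and at most two arrows end at each vertex, and each arrow $\alpha$ has at most one arrow $\beta$ with $\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\gamma\alpha\notin I$.

\section{Biserial fractional Brauer graph algebras}\label{sec:2}

\subsection{Ribbon graphs and their algebras}

A \emph{ribbon graph} $\Gamma=(V,H,s,\iota,\rho)$ consists of a finite set $H$ of half-edges, a fixed-point-free involution $\iota$ of $H$, a permutation $\rho$ of $H$, and the projection $s$ onto the set $V$ of cycles of $\rho$. The edges are the sets $\bar h=\{h,\iota h\}$. We put $H_v=s^{-1}(v)$ and $\val(v)=|H_v|$. Functions on $V$ are also viewed as functions on $H$. Ribbon graphs are connected, except in Proposition \ref{prop:recognition}.

\begin{definition}[cf.\ \cite{LL3,X1}]
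Given $d\colon V\to\Z_{>0}$, put $\nu(h)=\rho^{d(h)}(h)$. The pair $(\Gamma,d)$ is a \emph{biserial fractional Brauer graph} (abbr.\ biserial FBG) if $\nu\iota=\iota\nu$. The \emph{multiplicity} of $v$ is $m(v)=d(v)/\val(v)$.
\end{definition}

The length of each $\nu$-orbit in $H_v$ is the denominator of $m(v)$. Since $\nu$ commutes with $\iota$ and $\Gamma$ is connected, all orbits have the same length $n$. Thus
\begin{equation}\label{eq:F}
m(v)=F(v)/n,\qquad F(v)\in\Z_{>0},\qquad \gcd(F(v),n)=1 .
\end{equation}

The quiver $Q_\Gamma$ has the edges of $\Gamma$ as vertices and an arrow $\alpha_h\colon\bar h\to\overline{\rho h}$ for each $h\in H$. Let $p_h=\alpha_h\alpha_{\rho h}\cdots\alpha_{\rho^{d(h)-1}h}$.

\begin{definition}
For $c\colon H\to k^\times$, let $A(\Gamma,d,c)$ be the quotient of $kQ_\Gamma$ by the relations
\[
\alpha_h\alpha_{\iota\rho h}=0,\qquad c(h)p_h=c(\iota h)p_{\iota h}\qquad(h\in H).
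\]
The algebras $A(\Gamma,d):=A(\Gamma,d,1)$ are the \emph{biserial FBGAs}, and those with $n=1$ are the BGAs.
\end{definition}

\subsection{Reduced forms}

Put $b(h)=1$ if $\iota h$ lies in the $\nu$-orbit of $h$, and $b(h)=0$ otherwise. If $b(h)=1$, then $n$ is even and $\iota=\nu^{n/2}$ on the orbit of $h$. Such an orbit is called an \emph{orbifold edge} of $\Gamma/\langle\nu\rangle$.

We call $(\Gamma,d)$ \emph{admissible} if $b=0$, and we then put $\Gamma_\red=\Gamma/\langle\nu\rangle$. Otherwise $\Gamma_\red$ has the set of half-edges $H/\langle\nu\rangle\times\Z/2$, with
\[
\rho([h],i)=([\rho h],i),\quad \iota([h],i)=([\iota h],i+b(h)),\quad \phi([h],i)=([h],i+1).
\]
In both cases $\Gamma_\red$ inherits the degrees $d(v)$, and its multiplicities are the integers $F(v)$. The BGA $A_\red=A(\Gamma_\red,d)$ is the \emph{reduced form} of $A(\Gamma,d,c)$. For $c=1$ this is the definition of \cite{LL3,X1}.

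\subsection{Ribbon graph orders}

Let $S=\prod_vM_{r_v}(K)$, and let $\tr\colon S\to K$ be the sum of the matrix traces. For a lattice $L\subset S$ put
\[
L^\sharp=\{x\in S\mid \tr(xL)\subset tR\}.
\]
This operation reverses inclusions, and $L^{\sharp\sharp}=L$.

Choose in each $K^{r_v}$ a chain of lattices $L_0\supsetneq L_1\supsetneq\dots\supsetneq L_l=tL_0$, and let $\Theta\subset S$ be the stabilizer of these chains. In suitable bases, $\Theta$ consists of the matrices over $R$ that are block upper triangular modulo $t$. Its radical $J$ consists of those that are strictly block upper triangular modulo $t$, that is, those mapping each $L_i$ into $L_{i+1}$. A calculation with matrix units gives
\begin{equation}\label{eq:her}
\Theta^\sharp=J,\qquad L^\sharp/J=(L/J)^\perp\quad\text{for }J\subset L\subset\Theta .
\end{equation}
Here $\perp$ refers to the nondegenerate trace form on $\Theta/J$, which is a product of matrix algebras over $k$.

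For a ribbon graph $\Gamma$, take $r_v=\val(v)$ and all blocks of size one. Index the rows of the $v$-th factor by $H_v$, listed in cyclic order. Let $f_h$ be the diagonal matrix units, and identify $\lambda\colon H\to k$ with $\sum\lambda(h)f_h$. Let $\alpha_h$ be the matrix unit at $(h,\rho h)$, multiplied by $t$ if $h$ is last in its list, and put $\pi=\sum\alpha_h$. For $a\colon V\to\Z$, let $\pi^a$ and $t^a$ be the elements of $S$ given by $\pi^{a(v)}$ and $t^{a(v)}$ in the $v$-th factor. Every element of $\Theta$ is uniquely a series $\sum_{j\ge0}\lambda_j\pi^j$ with $\lambda_j\in k^H$, and
\[
\pi\lambda=(\lambda\circ\rho)\pi,\qquad J=\pi\Theta=\Theta\pi,\qquad t=\pi^{\val}.
\]

\begin{definition}
The \emph{ribbon graph order} of $\Gamma$ is
\[
\Lambda=\Lambda_\Gamma=\{\lambda\in k^H\mid\lambda\circ\iota=\lambda\}\oplus J .
\]
\end{definition}

Its radical is $J$, and the elements $e_{\bar h}=f_h+f_{\iota h}$ form a complete set of primitive orthogonal idempotents. Fix $\delta_0\colon H\to\Z/2$ with $\delta_0(h)+\delta_0(\iota h)=1$, and put $\epsilon=(-1)^{\delta_0}\in k^H$. By \eqref{eq:her},
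\begin{equation}\label{eq:dual}
\Lambda^\sharp=\epsilon\Lambda=\Lambda\epsilon .
\end{equation}

For an order $E\subset S$ let $\N(E)=\{u\in S^\times\mid uE=Eu\}$. We write $\equiv$ for equality in $\N(E)/E^\times$. The group $\N(\Lambda)$ contains $(k^\times)^H$ and the central units $(K^\times)^V$. For $d\colon V\to\Z_{>0}$ we have $\pi^d\lambda=(\lambda\circ\nu)\pi^d$. Hence $\pi^d\in\N(\Lambda)$ if and only if $(\Gamma,d)$ is a biserial FBG. Conjugation by $\N(\Lambda)$ preserves $\Lambda^\sharp$, so $\epsilon$ is central in $\N(\Lambda)/\Lambda^\times$.

\begin{lemma}\label{lem:normalizer}
Every $u\in\N(\Lambda)$ lies in $\lambda\pi^a\Lambda^\times$ for some $\lambda\in(k^\times)^H$ and $a\colon V\to\Z$. The exponent $a$ defines a homomorphism $\N(\Lambda)/\Lambda^\times\to\Z^V$.
\end{lemma}

\begin{proof}
The element $u$ normalizes $J$, and hence also $\Theta=\{x\mid xJ\subset J\}$. Write $u=\pi^ax$, where $x\in\Theta$ has a constant term $x_0$ that is nonzero on each $H_v$. As $x$ normalizes $J$, we have $x\pi=y\pi x$ for some $y\in\Theta$. The coefficients of $\pi$ give $x_0(h)=y_0(h)x_0(\rho h)$. So $x_0$ vanishes nowhere, and $x\in x_0(1+J)\subset x_0\Lambda^\times$. This proves the first claim. The second follows from $u\Theta=\Theta u=\pi^a\Theta$.
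\end{proof}

For a complex $X$ over $\Lambda$ and $u\in\N(\Lambda)$, the subcomplex $Xu\subset KX$ is isomorphic to $X\otimes_\Lambda\Lambda u$. Thus $X\mapsto Xu$ is an autoequivalence.

Given $z\in J\cap\N(\Lambda)$, write $\overline X=X/Xz$, a complex over $\Lambda/z\Lambda$. If $u$ also normalizes $z\Lambda$, let $U^u$ denote the twist of a complex $U$ over $\Lambda/z\Lambda$ by the automorphism $x\mapsto uxu^{-1}$. Then $\overline{Xu}\cong\overline X{}^u$. This applies in particular to $u=z$ and $u=\epsilon$.

\begin{proposition}\label{prop:quotient}
Let $A=A(\Gamma,d,c)$, $p=\pi^d$ and $z=\epsilon cp$. Then $A\cong\Lambda/z\Lambda$. This algebra is self-injective and special biserial, and $p_h$ spans $\soc(e_{\bar h}A)$. Its Nakayama functor $-\otimes_ADA$ is $U\mapsto U^{\epsilon z^{-1}}$. For $c=1$, this is the twist by the automorphism $\alpha_h\mapsto\alpha_{\nu h}$.
\end{proposition}

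\begin{proof}
The paths of positive length that avoid all $\alpha_h\alpha_{\iota\rho h}$ correspond to the elements $f_h\pi^j$ with $j\ge1$. So $\Lambda$ is the completion of $kQ_\Gamma$ modulo these zero relations. In $A$, the path $p_h\alpha_{\nu h}$ is a multiple of $p_{\iota h}\alpha_{\nu h}=0$, so long paths vanish. Hence $A$ is the quotient of $\Lambda$ by the ideal generated by the elements
\[
e_{\bar h}z=\pm\bigl(c(h)p_h-c(\iota h)p_{\iota h}\bigr).
\]
This ideal is $z\Lambda$. As a vector space it is spanned by these elements and $pJ$, so $p_h$ is a nonzero element of the socle of $A$. For each edge having a half-edge $h$ with $d(h)=1$, delete one such arrow $\alpha_h$. The remaining arrows give a basis of $\rad A/\rad^2A$, and hence a special biserial presentation.

The coefficient of $t^0$ in $\tr(xy)$ pairs $(z\Lambda)^\sharp/\Lambda^\sharp$ perfectly with $\Lambda/z\Lambda$. By \eqref{eq:dual} we get an isomorphism of bimodules $DA\cong\Lambda\epsilon z^{-1}/\Lambda\epsilon$. This gives the Nakayama functor and shows that $A$ is self-injective. In particular each $\soc(e_{\bar h}A)$ is simple. If $c=1$, then $\epsilon z^{-1}\equiv p^{-1}$, and $p^{-1}\alpha_hp=\alpha_{\nu h}$.
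\end{proof}

\subsection{Self-injective special biserial algebras}

The following statement extends the usual description of the symmetric case \cite{Sch}.

\begin{proposition}\label{prop:ssb}
Every connected self-injective special biserial algebra $A\neq k$ is isomorphic to some $A(\Gamma,d,c)$.
\end{proposition}

\begin{proof}
Take a special biserial presentation $A=kQ/I$. The left and right socles of $A$ agree, and there is a permutation $\nu_0$ of $Q_0$ such that $e_i\soc A=(\soc A)e_{\nu_0(i)}$ is one-dimensional for each $i$. One or two arrows start at each vertex. For an arrow $\beta$, the unique longest nonzero path $p_\beta$ beginning with $\beta$ lies in the socle. Let $d(\beta)$ be its length.

Suppose that $\beta\colon i\to j$ lies in the socle. Since $I$ is admissible, $\beta$ is the only arrow starting at $i$ and the only arrow ending at $j$. It follows that all arrows sharing a vertex with $\beta$ lie in the socle. So there are two cases. If all arrows lie in the socle, then $Q$ is an oriented cycle, and we let $\rho\beta$ be the arrow following $\beta$. If none does, we let $\rho\beta$ be the unique arrow with $\beta\cdot\rho\beta\neq0$. In both cases $\rho$ permutes $Q_1$.

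In the second case, removing the first arrow of $p_\beta$ leaves a nonzero path outside the socle, so $d(\rho\beta)\ge d(\beta)$. Thus in both cases $d$ is constant on $\rho$-orbits. The permutation $\beta\mapsto\rho^{d(\beta)}\beta$ takes arrows starting at $i$ to arrows starting at $\nu_0(i)$. Therefore $\nu_0$ preserves the set $Q_0'$ of vertices with exactly one outgoing arrow.

Put $H=Q_1\sqcup Q_0'$, with $\rho=\nu_0$ and $d=1$ on $Q_0'$. Attach each arrow to its source and each $i\in Q_0'$ to itself. Let $\iota$ exchange the two elements attached to each vertex. Since $\nu$ covers $\nu_0$, it commutes with $\iota$, and we obtain a biserial FBG.

Send $\alpha_\beta$ to $\beta$ for $\beta\in Q_1$, and $\alpha_i$ to $p_{\iota(i)}$ for $i\in Q_0'$. The zero relations hold, and the images of $p_h$ and $p_{\iota h}$ span the same line in $\soc A$. For suitable $c$ this gives a surjection $A(\Gamma,d,c)\to A$. It is nonzero on each $\soc(e_{\bar h}A(\Gamma,d,c))$, so it is injective.
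\end{proof}

\section{Gradings and coverings}\label{sec:3}

\subsection{Silting theory}

Write $X\ge Y$ if $\Hom(X,Y[i])=0$ for all $i>0$. A complex $T$ over $B$ is \emph{presilting} if $T\ge T$, and \emph{silting} if also $\thick T=\Kb(\proj B)$. A silting complex is \emph{tilting} if $\Hom(T,T[i])=0$ for all $i\ne0$. The sets $\silt B$ and $\tilt B$ of isomorphism classes of basic such complexes are partially ordered by $\ge$ \cite[Theorem 2.11]{AI}. A superscript indicates the subposet of complexes stable under a given automorphism. A complex $T$ is \emph{$l$-term} if $B\ge T\ge B[l-1]$. We use the following known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(1)]
\item \textup{\cite{Ric}} The basic algebras derived equivalent to a finite-dimensional algebra $B$ are the algebras $\End(T)$ with $T\in\tilt B$.
\item \textup{\cite[Theorem 2.1]{AR}, \cite[Theorem A.4]{Ai}} A basic silting complex over a finite-dimensional self-injective algebra is tilting if and only if it is stable under the Nakayama functor.
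\item \textup{\cite[Theorem 5.3]{Kel}} Let $T$ be a complex over a ring $B$. Suppose that $Y=0$ is the only object of the unbounded derived category of all $B$-modules with $\Hom(T,Y[i])=0$ for all $i$. Then $\thick T=\Kb(\proj B)$.
\end{enumerate}
\end{theorem}

\subsection{Gradings}

In this subsection and the next, a \emph{graded algebra} is a finite-dimensional $\Z$-graded algebra with a complete set of primitive orthogonal idempotents in degree zero. The next lemma is of a well-known type: the orbit argument comes from \cite{HS}, and a version in characteristic zero is in \cite[Proposition 3.1]{Pan}. We give a proof valid in all characteristics.

\begin{lemma}\label{lem:gradable}
Let $B$ be a graded algebra and $X$ a complex with $\Hom(X,X[1])=0$. Then $X$ admits a grading, with differential of degree zero. In particular, for each $\xi\in k^\times$, it is isomorphic to its twist by the automorphism $\sigma_\xi$ that multiplies $B_j$ by $\xi^j$.
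\end{lemma}

\begin{proof}
Let $G$ be the linear algebraic group of pairs $(g,\xi)$, where $\xi\in k^\times$ and $g$ is a family of $k$-linear automorphisms of the terms $X^i$ with $g(xy)=g(x)\sigma_\xi(y)$ for $y\in B$. Each $X^i$ can be graded, so $G\to k^\times$ is onto. Its kernel is $G_0=\prod_i\mathrm{Aut}_B(X^i)$.

The group $G$ acts by conjugation on the variety of $B$-linear differentials on $(X^i)_i$. The tangent space at the differential $\partial$ of $X$ lies in the space of chain maps $X\to X[1]$. These maps are all null-homotopic, so they form a space of dimension $\dim G_0-\dim(G_0)_\partial$. Hence $\dim G\partial=\dim G_0\partial$, and so $\dim G_\partial=\dim(G_0)_\partial+1$. The identity component of $G_\partial$ therefore maps onto $k^\times$. By \cite[Proposition 11.14]{Bo}, so does a maximal torus $\mathbb T$ of it.

Let $\chi\colon\mathbb T\to k^\times$ be this character, which has infinite order. The weight spaces of $\mathbb T$ satisfy $X_\mu B_j\subset X_{\mu+j\chi}$ and $\partial X_\mu\subset X_\mu$. Choose a representative $\mu_0$ of each coset of $\Z\chi$ in the character group, and give $X_{\mu_0+j\chi}$ degree $j$.
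\end{proof}

For $w\colon H\to\Z$ put $\Sigma w(h)=\sum_{i=0}^{d(h)-1}w(\rho^ih)$. If $\Sigma w$ is $\iota$-invariant, then $\deg\alpha_h=w(h)$ makes $A(\Gamma,d,c)$ a graded algebra for every $c$. We then call $w$ a \emph{grading of $(\Gamma,d)$}.

\begin{lemma}\label{lem:parity}
Let $\delta\colon H\to\Z/2$. Suppose that $\delta+\delta\circ\iota$ is $\nu$-invariant and takes the value $1$ wherever $b=1$. Then $(\Gamma,d)$ has a grading $w$ whose reduction modulo $2$ is $\delta+\delta\circ\rho$.
\end{lemma}

\begin{proof}
Put $L=\prod_vF(v)$, and choose $w_0\colon H\to\Z$ with $\sum_{h\in H_v}w_0(h)=L/F(v)$ for all $v$. Since $nd(v)=F(v)\val(v)$, the sum of $\Sigma w_0$ over any $\nu$-orbit is $L$. So the function $a=\Sigma w_0-(\Sigma w_0)\circ\iota$ has sum zero on each $\nu$-orbit, and $a\circ\iota=-a$. We construct $g\colon H\to\Z$ such that
\[
g\circ\nu=g+2a,\qquad g\circ\iota=-g,\qquad g=\delta+\delta\circ\iota\ \text{ in }\Z/2 .
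\]

Let $O$ be a $\nu$-orbit. If $O\neq\iota O$, solve the first equation on $O$ with an initial value of the required parity, and define $g$ on $\iota O$ by the second equation. If $O=\iota O$, put
\[
g(h)=-\sum_{i=0}^{n/2-1}a(\nu^ih)\qquad(h\in O).
\]
The first two equations hold because $\iota=\nu^{n/2}$ on $O$. Modulo $2$, the value $g(h)$ equals the sum of $\Sigma w_0$ over $O$, which is $L$. As $n$ is even in this case, $L$ is odd by \eqref{eq:F}. This gives the third equation.

Now choose an integer lift $\hat\delta$ of $\delta$ with $\hat\delta-\hat\delta\circ\iota=g$, and put $w=2w_0+\hat\delta-\hat\delta\circ\rho$. Then $\Sigma w=2\Sigma w_0+\hat\delta-\hat\delta\circ\nu$, and therefore
\[
\Sigma w-(\Sigma w)\circ\iota=2a+g-g\circ\nu=0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:zstable}
Let $A=A(\Gamma,d,c)=\Lambda/z\Lambda$ be as in Proposition \ref{prop:quotient}. Every $U\in\tilt A$ satisfies $U^z\cong U$.
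\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:parity} to $\delta_0$. For the resulting grading, conjugation by $\epsilon$ is $\sigma_{-1}$. So $U^\epsilon\cong U$ by Lemma \ref{lem:gradable}. We also have $U^{\epsilon z^{-1}}\cong U$, by Theorem \ref{thm:known}(2) and Proposition \ref{prop:quotient}.
\end{proof}

\subsection{Coverings}

Let $\langle g\rangle$ be a cyclic group of automorphisms of a biserial FBG $(\widetilde\Gamma,d)$, of order $N$, acting freely on the edges. The quotient $(\Gamma,d)$ is a biserial FBG. A choice of lifts of its edges identifies $\widetilde H$ with $H\times\Z/N$, so that
\[
g(h,i)=(h,i+1),\quad \iota(h,i)=(\iota h,i),\quad \rho(h,i)=(\rho h,i+\gamma(h))
\]
for some $\gamma\colon H\to\Z/N$. Put $\widetilde B=A(\widetilde\Gamma,d)$ and $B=A(\Gamma,d)$. The arrows and relations of $\widetilde B$ are the lifts of those of $B$. Hence $\widetilde B$-modules are the $\Z/N$-graded $B$-modules for $\deg\alpha_h=\gamma(h)$, and $g$ acts by shifting degrees.

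Covering techniques for tilting complexes are due to Asashiba \cite{Asa}. The related bijection of \cite{KKKMM} involves a stability condition on both sides. In our situation Lemma \ref{lem:gradable} removes one of the two conditions, and $N$ need not be invertible in $k$.

\begin{proposition}\label{prop:cover}
Suppose that $\gamma$ is the reduction modulo $N$ of a grading of $(\Gamma,d)$. Then forgetting the $\Z/N$-grading and taking the basic part gives an isomorphism of posets $\tilt^g\widetilde B\to\tilt B$. It commutes with the shift and sends $\widetilde B$ to $B$.
\end{proposition}

\begin{proof}
Let $q_*$ be the forgetful functor and $q^*=-\otimes_kk[\Z/N]$ the pull-up functor. Both induce triangle functors on homotopy categories. We have $q_*\widetilde B\cong B^{\oplus N}$, $q^*B\cong\widetilde B$ and
\[
q^*q_*X\cong\bigoplus_{j\in\Z/N}g^jX,\qquad
\Hom(q_*X,q_*Y[i])\cong\bigoplus_{j\in\Z/N}\Hom(X,g^jY[i]).
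\]
So $q_*$ takes $g$-stable tilting complexes to tilting complexes, and it preserves and reflects $\ge$ among them. In particular the map is injective.

Let $T\in\tilt B$. By Lemma \ref{lem:gradable} it is $\Z$-gradable, so $T\cong q_*X_0$ for some $X_0$. Then $X=q^*T\cong\bigoplus_jg^jX_0$ is $g$-stable, and it generates $\Kb(\proj\widetilde B)$. Since $q_*X\cong T^{\oplus N}$, the formula for $\Hom$ shows that $X$ is tilting. Its basic part is a preimage of $T$.
\end{proof}

\section{Tilting complexes over ribbon graph orders}\label{sec:4}

Throughout this section $\Lambda=\Lambda_\Gamma$ and $S=K\Lambda$.

\subsection{Lifting complexes}

We first adapt the successive approximation argument of \cite{Ric3} to normal elements.

\begin{lemma}\label{lem:lift}
Let $z\in J\cap\N(\Lambda)$. Let $X,Y$ be complexes over $\Lambda$, and let $U$ be a complex over $\Lambda/z\Lambda$.
\begin{enumerate}[(1)]
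\item If $\Hom(U,U^{z^j}[2])=0$ for all $j\ge1$, then $U$ is the reduction of a complex over $\Lambda$.
\item If $\Hom(\overline X,\overline Y{}^{z^j}[i])=0$ for all $j\ge l$, then $\Hom(X,Yz^l[i])=0$.
\item If $\overline X\cong\overline Y$ and $\Hom(\overline X,\overline X{}^{z^j}[1])=0$ for all $j\ge1$, then $X\cong Y$.
\item If $Yz\cong Y$, then $X\ge Y$ if and only if $\overline X\ge\overline Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $z$-adic and $t$-adic topologies on $\Lambda$ agree, so $\Lambda$ is $z$-adically complete.

(1) Lift the terms of $U$ to projective modules $P=(P^i)_i$, and lift its differential to a map $\partial$ of degree one. Suppose that $\partial^2(P)\subset Pz^j$, as is the case for $j=1$. Since $\partial^2$ commutes with $\partial$, it induces a chain map $U\to U^{z^j}[2]$, which is null-homotopic. So there is $\tau\colon P\to Pz^j$ of degree one such that $\partial^2-\partial\tau-\tau\partial$ has image in $Pz^{j+1}$. As $\tau^2(P)\subset Pz^{2j}$, we get $(\partial-\tau)^2(P)\subset Pz^{j+1}$. These corrections converge to a differential.

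(2) For $j\geq l$, a chain map $X\to Yz^j[i]$ becomes null-homotopic modulo $Yz^{j+1}$. It is therefore homotopic to a map into $Yz^{j+1}[i]$, by a homotopy with values in $Yz^j$. Start with $j=l$ and add up these homotopies.

(3) By (2), $\Hom(X,Yz[1])=0$. The long exact sequence obtained from $0\to Yz\to Y\to\overline Y\to0$ shows that an isomorphism $\overline X\to\overline Y$ lifts to $X\to Y$. A minimal model of the cone of this lift reduces to a contractible minimal complex, so it is zero.

(4) One implication follows from the same long exact sequence, and the other from (2).
\end{proof}

\begin{lemma}\label{lem:torus}
If $X$ is a presilting complex over $\Lambda$, then $X\lambda\cong X$ for all $\lambda\in(k^\times)^H$.
\end{lemma}

\begin{proof}
We may assume that $\lambda=\xi^a$ with $\xi\in k^\times$ and $a\colon H\to\Z$, since such elements generate $(k^\times)^H$. Apply Lemma \ref{lem:lift} with the central element $z=t$. By (4), $\overline X$ is presilting. Conjugation by $\lambda$ on $\Lambda/t\Lambda$ is $\sigma_\xi$ for the grading $\deg\alpha_h=a(h)-a(\rho h)$. So $\overline{X\lambda}\cong\overline X$ by Lemma \ref{lem:gradable}, and (3) applies.
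\end{proof}

For a biserial FBG $(\Gamma,d)$ and $p=\pi^d$, put
\[
\silt^p\Lambda=\{T\in\silt\Lambda\mid Tp\cong T\}.
\]
This poset does not involve any coefficients.

\begin{theorem}\label{thm:lift}
Let $A=A(\Gamma,d,c)=\Lambda/z\Lambda$, where $z=\epsilon cp$. Then $T\mapsto\overline T$ is an isomorphism of posets $\silt^p\Lambda\to\tilt A$. It commutes with the shift and sends $\Lambda$ to $A$. Moreover, there is an exact sequence
\begin{equation}\label{eq:end}
\Hom(T,Tz)\longrightarrow\End(T)\longrightarrow\End(\overline T)\longrightarrow0 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:torus}, a presilting complex $T$ satisfies $Tp\cong T$ if and only if $Tz\cong T$.

Let $T\in\silt^p\Lambda$. Then $\Hom(T,Tz[1])=0$, which gives \eqref{eq:end} and shows that $\overline T$ is basic. It is presilting by Lemma \ref{lem:lift}(4), and it generates because $T$ does. Since $T\epsilon z^{-1}\cong T$, it is stable under the Nakayama functor, and hence tilting. By Lemma \ref{lem:lift}(3) and (4), the map is injective, and it preserves and reflects $\ge$.

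Now let $U=\bigoplus_iU_i\in\tilt A$ with each $U_i$ indecomposable. Corollary \ref{cor:zstable} gives $U^z\cong U$. By Lemma \ref{lem:lift}(1), each $U_i$ lifts to a complex $T_i$. The sum $T=\bigoplus_iT_i$ is basic, because reduction detects zero objects. It is presilting by Lemma \ref{lem:lift}(2), and $Tz\cong T$ by Lemma \ref{lem:lift}(3). It remains to show that $T$ generates.

The classes $[U_i]$ generate $K_0(\proj A)$, which is identified with $K_0(\proj\Lambda)$ because $z\in J$. So $[\Lambda]$ is an integer combination of the $[T_i]$. It follows that $KT$ has nonzero cohomology over every simple factor of $S$.

Let $Y$ be an object of the derived category of all $\Lambda$-modules with $\Hom(T,Y[i])=0$ for all $i$. In this category $U$ is the cone of $Tz\to T$, so it lies in $\thick T$. Hence $A$ also lies in $\thick T$, and $\Hom(A,Y[i])=0$ for all $i$. The resolution $0\to\Lambda\xrightarrow{z}\Lambda\to A\to0$ shows that $z$ acts bijectively on $H^*(Y)$. A power of $z$ lies in $t\Lambda$ and $t$ is central, so $t$ acts bijectively too. Thus $Y\cong KY$, and $\Hom(KT,KY[i])=0$ over $S$ for all $i$. Since $S$ is semisimple, the previous paragraph gives $Y=0$. Now apply Theorem \ref{thm:known}(3).
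\end{proof}

\subsection{Endomorphism rings}

We characterize ribbon graph orders in terms of their trace duals.

\begin{proposition}\label{prop:recognition}
Let $E$ be an order in $\prod_{v\in V}M_{r_v}(K)$ such that $E/\rad E$ is a product of copies of $k$. Suppose that $E^\sharp=uE$, where $u\in\N(E)$, $u^2\in E^\times$, and conjugation by $u$ is trivial on $E/\rad E$. Then, after a change of basis in each $K^{r_v}$, we have $E=\Lambda_{\Gamma'}$ for a possibly disconnected ribbon graph $\Gamma'$ with vertex set $V$.
\end{proposition}

\begin{proof}
Put $\mathfrak r=\rad E$. The assumptions on $u$ make $O=E+uE$ an order in which $u$ is a unit. The ideal $\mathfrak rO=O\mathfrak r$ has a power contained in $tO$, so $\mathfrak r\subset\rad O$.

In each $K^{r_v}$ choose an $O$-stable lattice $L_0$, and refine $L_0\supset tL_0$ to a chain with simple quotients over $O$. Let $\Theta'$ be the stabilizer of these chains and $J'$ its radical. Then $O\subset\Theta'$ and $\mathfrak r\subset J'$. Since $E^\sharp\subset\Theta'$, formula \eqref{eq:her} gives
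\[
J'=(\Theta')^\sharp\subset E^{\sharp\sharp}=E .
\]
So $J'$ is an ideal of $E$ with a power contained in $tE$. Hence $J'=\mathfrak r$.

The semisimple algebra $M=\Theta'/J'$ therefore contains $E/\mathfrak r=\prod_ike_i$. By \eqref{eq:her}, the orthogonal complement of this subalgebra is $\bigoplus_ik\bar ue_i$, where $\bar u$ is the image of $u$. This element is a unit and commutes with every $e_i$.

For $i\neq j$, the space $e_iMe_j$ is orthogonal to $E/\mathfrak r$. So it lies in $\bigoplus_le_lMe_l$ and must vanish. In $e_iMe_i$, the hyperplane orthogonal to $e_i$ is the line $k\bar ue_i$. Thus $e_iMe_i$ is semisimple of dimension two, and so it is $k\times k$.

Consequently all blocks of $\Theta'$ have size one, and each $e_i$ is the sum of two diagonal matrix units. Take the diagonal matrix units as half-edges, ordered cyclically in each factor, and let $\iota$ exchange the two summands of each $e_i$. Then $E=\Lambda_{\Gamma'}$.
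\end{proof}

For a complex $T$ over $\Lambda$ put $\N_T=\{u\in\N(\Lambda)\mid Tu\cong T\}$. This is a subgroup containing $(K^\times)^V$. For a second ribbon graph $\Gamma'$, we write $H'$, $\iota'$, $\pi'$, $\epsilon'$ and so on for the associated data.

\begin{theorem}\label{thm:order}
Let $T\in\silt\Lambda$ and $E=\End(T)$. Then $T$ is tilting, and $E\cong\Lambda_{\Gamma'}$ as $R$-algebras, for a ribbon graph $\Gamma'$ with vertex set $V$. Moreover, there is a homomorphism $\theta\colon\N_T\to\N(E)/E^\times$ with the following properties.
\begin{enumerate}[(a)]
\item $\theta(u)\equiv u$ for $u\in(K^\times)^V$.
\item The image of $\Hom(T,Tu)$ in $KE$ is $\theta(u)E$.
\item $\theta(\epsilon)\equiv\eta\epsilon'$ for some $\eta\colon V\to\{\pm1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $T$ to be a minimal complex.

\emph{Step 1: duality.} Let $f=\sum_vf_{h_v}$, with one half-edge $h_v$ at each vertex. Define the trace of an endomorphism of a finitely generated $S$-module $M$ to be its $K$-linear trace on $Mf$. For $M=S$ this recovers $\tr$. For a degree-zero endomorphism of the graded module $KT$, let $\Str$ be the alternating sum of the traces on the terms. It vanishes on graded commutators.

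Consider the complexes of free $R$-modules $C=\Hom^\bullet_\Lambda(T,T)$ and $C'=\Hom^\bullet_\Lambda(T,T\epsilon)$, both contained in $\End^\bullet_S(KT)$. The pairing
\[
(C')^{-i}\times C^i\longrightarrow R,\qquad(x,y)\longmapsto t^{-1}\Str(xy)
\]
is compatible with the differentials up to sign. It is perfect: by additivity this reduces to free modules of rank one, where it is \eqref{eq:dual}. So $C'\cong\Hom_R(C,R)$, and there are exact sequences
\[
0\to\Ext^1_R(H^{1-i}C,R)\to H^iC'\to\Hom_R(H^{-i}C,R)\to0 .
\]
By Lemma \ref{lem:torus} we have $C'\cong C$, so $H^iC'=0$ for $i\ge1$. Hence $H^jC$ is torsion-free for $j\le0$ and torsion for $j<0$. Thus $T$ is tilting and $E$ is free over $R$. The case $i=0$ shows that the pairing identifies $\Hom(T,T\epsilon)$ with $\Hom_R(E,R)$.

\emph{Step 2: the algebra $KE$.} The complex $KT$ is tilting over the semisimple algebra $S$. So its cohomology over the $v$-th factor is nonzero and lies in a single degree $i_v$. Therefore $KE\cong\prod_{v\in V}M_{r_v}(K)$ with all $r_v\geq1$, and its centre is identified with the centre $K^V$ of $S$. Put $\eta(v)=(-1)^{i_v}$. The alternating trace of a chain map can be computed on cohomology, so $\Str(x)=\tr(\eta x)$ for $x\in KE$. Step 1 now says that
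\begin{equation}\label{eq:sharp}
E^\sharp=\eta\cdot\Hom(T,T\epsilon)\quad\text{in }KE .
\end{equation}

\emph{Step 3: the map $\theta$.} For $u\in\N_T$, choose an isomorphism of complexes $T\to Tu$ and extend it to an automorphism $\hat u$ of $KT$. An endomorphism of $KT$ preserves $T$ if and only if it preserves $Tu$. So the class $\theta(u)$ of $\hat u$ in $KE$ normalizes $E$. It is well defined modulo $E^\times$, and it satisfies (b). Since
\[
\hat u_1\hat u_2(T)=\hat u_1(Tu_2)=Tu_1u_2,
\]
the map $\theta$ is a homomorphism. For central $u$ we can take $\hat u$ to be multiplication by $u$, which gives (a).

\emph{Step 4: the order $E$.} Write $T=\bigoplus_iT_i$ with each $T_i$ indecomposable. Lemma \ref{lem:torus} applies to each $T_i$. So we can choose $\hat\epsilon$ to be a direct sum of isomorphisms $T_i\to T_i\epsilon$, and it then commutes with the projections onto the $T_i$. Since $T$ is basic, these projections span $E/\rad E$.

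Let $u\in KE$ be the class of $\eta\hat\epsilon$. Conjugation by $u$ is trivial on $E/\rad E$. We have $u^2\in E^\times$ because $\epsilon^2=\eta^2=1$, and $E^\sharp=uE$ by \eqref{eq:sharp}. Proposition \ref{prop:recognition} gives $E=\Lambda_{\Gamma'}$. The graph $\Gamma'$ is connected, since a nontrivial central idempotent of $E$ would decompose $\thick T$ and hence $\Lambda$. Finally $uE=E^\sharp=\epsilon'E$ by \eqref{eq:dual}, which is (c).
\end{proof}

\section{Tilting complexes of biserial FBGAs}\label{sec:5}

By Theorem \ref{thm:lift}, for every $c$ there are isomorphisms of posets
\begin{equation}\label{eq:c}
\tilt A(\Gamma,d,c)\cong\silt^p\Lambda_\Gamma\cong\tilt A(\Gamma,d).
\end{equation}
They commute with the shift and match the regular modules.

\subsection{Admissible cases}

\begin{theorem}\label{thm:adm}
Let $A=A(\Gamma,d,c)$ with $(\Gamma,d)$ admissible. There is an isomorphism of posets $\tilt A\cong\tilt A_\red$ which commutes with the shift and sends $A$ to $A_\red$.
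\end{theorem}

\begin{proof}
By \eqref{eq:c} we may assume that $c=1$. Then $\tilt A=\tilt^\nu A$ by Proposition \ref{prop:quotient} and Theorem \ref{thm:known}(2). The group $\langle\nu\rangle$ acts freely on the edges of $\Gamma$, with quotient $\Gamma_\red$. Let $\gamma$ be the associated $\Z/n$-valued function on the half-edges of $\Gamma_\red$, and let $\gamma_v$ be the sum of its values at $v$.

The degree $d(v)$ is $F(v)$ times the valency of $v$ in $\Gamma_\red$. So the equation $\nu=\rho^{d(v)}$ on $H_v$ says that $F(v)\gamma_v=1$ in $\Z/n$. By \eqref{eq:F}, there is an integer $L$ that is divisible by every $F(v)$ and congruent to $1$ modulo $n$. Then $L/F(v)$ lifts $\gamma_v$. Choose an integer lift $w$ of $\gamma$ whose values at each $v$ add up to $L/F(v)$. Then $\Sigma w$ is the constant $L$, so $w$ is a grading of $(\Gamma_\red,d)$. Now apply Proposition \ref{prop:cover}.
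\end{proof}

\subsection{Non-admissible cases}

\begin{theorem}\label{thm:nonadm}
Let $A=A(\Gamma,d,c)$ with $(\Gamma,d)$ non-admissible. There is an isomorphism of posets $\tilt A\cong\tilt^\phi A_\red$ which commutes with the shift and sends $A$ to $A_\red$.
\end{theorem}

\begin{proof}
Again we may assume that $c=1$. We compare $A$ and $A_\red$ through a common cover. Let $\widetilde\Gamma$ have the set of half-edges $H\times\Z/2$, with
\[
\rho(h,i)=(\rho h,i),\quad\iota(h,i)=(\iota h,i+b(h)),\quad\phi(h,i)=(h,i+1).
\]
The edges of $\Gamma$ with $b=1$ are loops, and at least one exists, so $\widetilde\Gamma$ is connected. As $b$ is invariant under $\iota$ and $\nu$, the pair $(\widetilde\Gamma,d)$ is a biserial FBG. It is admissible, because $\iota(h,i)=\nu^j(h,i)$ would force both $b(h)=1$ and $b(h)=0$. By construction $\widetilde\Gamma/\langle\nu\rangle=\Gamma_\red$.

Put $\widetilde A=A(\widetilde\Gamma,d)$. The isomorphism $\tilt\widetilde A\cong\tilt A_\red$ of Theorem \ref{thm:adm} is induced by push-down. It commutes with $\phi$, since $\phi$ commutes with $\nu$. Hence $\tilt^\phi\widetilde A\cong\tilt^\phi A_\red$.

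The group $\langle\phi\rangle$ also acts freely on the edges of $\widetilde\Gamma$, with quotient $\Gamma$. Choose $\delta\colon H\to\Z/2$ with $\delta+\delta\circ\iota=b$, and lift $h$ to $(h,\delta(h))$. These lifts respect the edges, and the associated function is $\gamma=\delta+\delta\circ\rho$. By Lemma \ref{lem:parity}, $\gamma$ is the reduction of a grading. So $\tilt^\phi\widetilde A\cong\tilt A$ by Proposition \ref{prop:cover}.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\subsection{Derived equivalences}

\begin{theorem}\label{thm:closed}
Let $A=A(\Gamma,d,c)$ and $U\in\tilt A$. Then $\End(U)\cong A(\Gamma',d',c')$, where $(\Gamma',d')$ is a biserial FBG with the same vertex set and the same multiplicity function as $(\Gamma,d)$. If $c=1$, then we can take $c'=1$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:lift}, $U\cong\overline T$ for some $T\in\silt^p\Lambda$. The elements $\epsilon$, $c$ and $p$ lie in $\N_T$. Let $E=\End(T)=\Lambda_{\Gamma'}$ and $\theta$ be as in Theorem \ref{thm:order}. By \eqref{eq:end} and property (b),
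\[
\End(U)\cong E/\theta(z)E,\qquad\theta(z)\equiv\eta\epsilon'\,\theta(c)\,\theta(p).
\]

We first determine $\theta(c)$. The group $(k^\times)^H$ is divisible, so every homomorphism from it to $\Z^V$ is zero. Lemma \ref{lem:normalizer} therefore gives $\theta(c)\equiv c'$ for some $c'\in(k^\times)^{H'}$. If $c=1$, we take $c'=1$.

Next write $\theta(p)\equiv\lambda(\pi')^{d'}$, with $\lambda\in(k^\times)^{H'}$ and $d'\colon V\to\Z$. By \eqref{eq:F}, the element $p^n=t^F$ is central. So property (a) gives
\begin{equation}\label{eq:power}
\bigl(\lambda(\pi')^{d'}\bigr)^n\equiv t^F=(\pi')^{F\val'} .
\end{equation}
Comparing exponents, we find $d'(v)/\val'(v)=F(v)/n=m(v)$. In particular $d'$ is positive. Both $\lambda$ and $\theta(p)$ normalize $E$, and hence so does $(\pi')^{d'}$. Thus $(\Gamma',d')$ is a biserial FBG with the same multiplicities as $(\Gamma,d)$, and its $\nu'$-orbits of half-edges have length $n$.

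We now remove $\lambda$. The left side of \eqref{eq:power} is $\lambda_*t^F$, where
\[
\lambda_*=\prod_{i=0}^{n-1}\lambda\circ(\nu')^i .
\]
So $\lambda_*\in E^\times$, which means that $\lambda_*$ is $\iota'$-invariant. It is also $\nu'$-invariant. Choose $\kappa\in(k^\times)^{H'}$, invariant under $\iota'$ and $\nu'$, with $\kappa^n=\lambda_*$. Then $\kappa\in E^\times$, and the product of $\lambda/\kappa$ over each $\nu'$-orbit is $1$. Hence $\lambda/\kappa=\mu/(\mu\circ\nu')$ for some $\mu\in(k^\times)^{H'}$, and
\[
\theta(p)\equiv\mu(\pi')^{d'}\mu^{-1}.
\]
Conjugation by $\mu^{-1}$ is an automorphism of $E$ that fixes $k^{H'}$ pointwise. It carries $\theta(z)E$ to $\epsilon'\eta c'(\pi')^{d'}E$. By Proposition \ref{prop:quotient},
\[
\End(U)\cong A(\Gamma',d',\eta c').
\]

Finally, multiply all arrows around each vertex $v$ by a fixed $d'(v)$-th root of $\eta(v)$. This gives $A(\Gamma',d',c')\cong A(\Gamma',d',\eta c')$.
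\end{proof}

\subsection{Applications}

\begin{corollary}\label{cor:closed}
\begin{enumerate}[(1)]
\item Every basic algebra derived equivalent to a biserial FBGA $A(\Gamma,d)$ is a biserial FBGA $A(\Gamma',d')$. One can choose $(\Gamma',d')$ with the same multiplicities and the same number of edges as $(\Gamma,d)$, and such that $\Gamma'/\langle\nu'\rangle$ and $\Gamma/\langle\nu\rangle$ have the same number of orbifold edges. In particular, the derived equivalence class of $A(\Gamma,d)$ contains only finitely many basic algebras up to isomorphism.
\item Every basic algebra derived equivalent to a self-injective special biserial algebra is self-injective and special biserial.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply Theorem \ref{thm:known}(1) and Theorem \ref{thm:closed}. The number of edges is the rank of $K_0$, so it is preserved. Only finitely many biserial FBGs have a given number of edges and given multiplicities.

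The Nakayama functor is the Serre functor of $\Kb(\proj A)$, so it commutes with equivalences. On $K_0(\proj A)$ it acts by the permutation $\nu$ of the edges. Conjugate permutation matrices have the same cycle type, because their powers have the same traces. The orbifold edges are the cycles of length $n/2$, and all other cycles have length $n$. So the number of orbifold edges is preserved.

(2) Derived equivalences respect blocks, and $k$ is the only basic algebra derived equivalent to $k$. For the remaining blocks, combine Proposition \ref{prop:ssb}, Theorem \ref{thm:closed} and Proposition \ref{prop:quotient}.
\end{proof}

This proves Theorem \ref{thm:B}, and hence \cite[Conjecture 1.3]{X1}. The case $n=1$ of (1) is the theorem of \cite{AZ}.

\begin{example}
Let $A$ be the algebra of Example \ref{exa}, and let $B$ be a basic algebra derived equivalent to it. By Corollary \ref{cor:closed}, $B=A(\Gamma',d')$, where $\Gamma'$ has two edges and a single vertex of multiplicity $1/2$, and both $\nu'$-orbits are orbifold edges. This forces $d'=2$ and $\iota'=\nu'=(\rho')^2$. Hence $B\cong A$.
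\end{example}

Recall that a self-injective algebra is \emph{tilting-discrete} if, for each basic tilting complex $T$, only finitely many basic tilting complexes $U$ satisfy $T\ge U\ge T[1]$. It is shown in \cite[Section 5]{X1} that a biserial FBGA is tilting-discrete if and only if $\Gamma_\red$ has no even cycle and at most one odd cycle. This criterion extends to every self-injective special biserial algebra.

\begin{corollary}
The algebra $A(\Gamma,d,c)$ is tilting-discrete if and only if $\Gamma_\red$ has no even cycle and at most one odd cycle.
\end{corollary}

\begin{proof}
Tilting-discreteness depends only on the poset of tilting complexes together with the shift. So \eqref{eq:c} reduces the statement to the case $c=1$, which is the criterion just quoted.
\end{proof}

\end{document}
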